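\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Gb}{\overline{G}}
\newcommand{\Gmb}{\overline{\Gamma}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Hs}{\mathscr{H}}

\title{Positive definite functions and $C^*$-completions\\ of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,\Gamma)$ be a Hecke pair whose Schlichting completion $\Gb$ has a quasi-symmetric group algebra. Palma \cite{Pal} proved that $C^*(L^1(G,\Gamma))\cong pC^*(\Gb)p$, and that the $^*$-representations of $L^1(G,\Gamma)$ correspond to the unitary representations of $G$ generated by their $\Gamma$-fixed vectors. We derive both statements from the GNS construction for a scalar positive definite function. The proof uses no imprimitivity theorem and no interpolation. A separate short argument shows that the two completions also agree with $C^*_r(G,\Gamma)$, under a hypothesis on the Hecke algebra alone.
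\end{abstract}

\section{Introduction}

A group $G$ and a subgroup $\Gamma$ form a \emph{Hecke pair} when all orbits of $\Gamma$ on $G/\Gamma$ are finite. The finitely supported functions on $\Gamma\backslash G/\Gamma$ then form a $^*$-algebra $\Hk(G,\Gamma)$, the \emph{Hecke algebra}, whose $C^*$-completions have received much attention since the work of Bost and Connes \cite{BC}. Two of them concern us here. One is the enveloping $C^*$-algebra of the Banach $^*$-algebra $L^1(G,\Gamma)$. The other is a corner $pC^*(\Gb)p$ in the full $C^*$-algebra of the Schlichting completion $\Gb$.

Their comparison is tied to a question of Hall \cite{Hall}: which representations of the Hecke algebra come from unitary representations of $G$? Hall, and later Gl\"ockner and Willis \cite{GW}, approached it through positivity conditions. Kaliszewski, Landstad and Quigg \cite{KLQ} placed it in the framework of the imprimitivity theorems of Fell and Rieffel. They obtained a positivity criterion for the two completions to agree, together with a category equivalence \cite[Corollaries 5.11 and 5.19]{KLQ}, and they showed that the completions agree when $\Gb$ is Hermitian. Palma \cite{Pal} extended this to every $\Gb$ with a quasi-symmetric group algebra, a class that also contains the groups of subexponential growth. He showed as well that the completions can differ.

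We know of two earlier routes to Palma's theorem. His own proof verifies the criterion of \cite{KLQ}, and so rests on the imprimitivity theory developed there. The isomorphism also follows from the later theorem of Samei and Wiersma \cite{SW}, which implies that under quasi-symmetry a function in $C_c(\Gb)$ has the same spectrum in $L^1(\Gb)$ as in $C^*_r(\Gb)$. That theorem is proved by interpolation between algebras of pseudofunctions, and the category equivalence still has to be supplied afterwards.

The purpose of this note is to give a direct proof, which is done in Section \ref{sec:main}. Given a $^*$-representation $\pi$ of $L^1(G,\Gamma)$ and a vector $\xi$, quasi-symmetry makes the function $s\mapsto\langle\pi(psp)\xi,\xi\rangle$ positive definite on $\Gb$. Its GNS representation $U$, with cyclic vector $\eta$, satisfies
\[
 \|\pi(b)\xi\|=\|U(b)\eta\|\qquad\text{for all } b\in L^1(G,\Gamma).
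\]
This identity gives the isomorphism at once, and it also produces the unitary representations needed for the category equivalence. No bimodules or induced representations occur. The approximation step of \cite{Pal} and its separate treatment of non-reduced pairs are not needed either. Apart from the basic properties of $\Gb$ required to state the theorem, we quote only textbook facts.

The ingredients have precedents. Compressing an inverse by $p$ is the way quasi-symmetry is used in \cite{Pal}. Passing from biinvariant positive definite functions to representations with fixed vectors is classical in the theory of spherical functions \cite{God}. The closest earlier argument is that of Larsen and Palma \cite[Section 3]{LP}. For Gelfand pairs, where the Hecke algebra is commutative, they translate positivity of characters into positive definiteness of spherical functions, and then appeal to the criterion of \cite{KLQ}. We apply the same translation to an arbitrary vector functional, and the GNS construction then makes the criterion unnecessary.

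Section \ref{sec:further} is a supplement, not used in the main proof. The route through \cite{SW} yields more than Palma's theorem, namely that both completions equal the reduced one. We show that this too has a short proof without interpolation.

\section{Preliminaries}

\subsection{Hecke pairs and their Schlichting completions}

We recall the standard setting from \cite{Tz,KLQ}. The Schlichting completion of a Hecke pair $(G,\Gamma)$, reduced or not, consists of a locally compact group $\Gb$, a compact open subgroup $\Gmb$, and a homomorphism $\theta:G\to\Gb$ with dense range such that $\theta^{-1}(\Gmb)=\Gamma$. In particular $\theta(\Gamma)$ is dense in $\Gmb$.

Let $\mu$ be the left Haar measure with $\mu(\Gmb)=1$, so that $p:=\chi_{\Gmb}$ is a projection in $L^1(\Gb)$. We write convolution as juxtaposition and identify $s\in\Gb$ with its point mass. Thus $sp=\chi_{s\Gmb}$ and $(sp)^*=ps^{-1}$.

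\subsection{The completions of the Hecke algebra}

We use the canonical identifications
\[
 \Hk(G,\Gamma)=pC_c(\Gb)p,\qquad B:=L^1(G,\Gamma)=pL^1(\Gb)p .
\]
So $B$ is the Banach $^*$-algebra of integrable $\Gmb$-biinvariant functions, and its unit is $p$. Splitting $b\in B$ along left cosets and using $b=pb$ gives the absolutely convergent expansion
\begin{equation}\label{eq:exp}
 b=\sum_{s\Gmb\in\Gb/\Gmb}b(s)\,sp=\sum_{s\Gmb\in\Gb/\Gmb}b(s)\,psp .
\end{equation}

As usual, $^*$-representations of $B$ are taken to be nondegenerate, that is, unital. Each of them is contractive and is a direct sum of cyclic ones. Since $B$ is dense in $pC^*(\Gb)p$, there is a canonical surjection $C^*(B)\to pC^*(\Gb)p$. By the definition of the enveloping norm, it is an isomorphism exactly when
\begin{equation}\label{eq:goal}
 \|\pi(b)\|\le\|b\|_{C^*(\Gb)}
\end{equation}
for every $b\in B$ and every $^*$-representation $\pi$ of $B$.

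\subsection{Unitary representations}\label{sec:reps}

A function $\varphi$ on $\Gb$ is \emph{positive definite} if $\sum_{i,j}c_i\overline{c_j}\,\varphi(s_j^{-1}s_i)\ge0$ for all finite families $c_i\in\mathbb C$ and $s_i\in\Gb$. By the GNS construction \cite[Theorem C.4.10]{BHV}, every continuous positive definite function has the form $\varphi(s)=\langle U(s)\eta,\eta\rangle$, where $U$ is a strongly continuous unitary representation with cyclic vector $\eta$.

For any strongly continuous unitary representation $U$ of $\Gb$ and any $a\in L^1(\Gb)$, we write $U(a)=\int a(s)U(s)\,d\mu(s)$. Then $\|U(a)\|\le\|a\|_{C^*(\Gb)}$, and $U(p)$ is the orthogonal projection onto the $\Gmb$-fixed vectors. Restricting the operators $U(b)$, $b\in B$, to these vectors defines a $^*$-representation $\pi_U$ of $B$.

A unitary representation $U$ of $G$ on $\Hs$ is \emph{generated by its $\Gamma$-fixed vectors} if the finite sums $v=\sum_iU(g_i)\xi_i$, with $g_i\in G$ and each $\xi_i$ fixed by $\Gamma$, are dense in $\Hs$. Such a representation extends to $\Gb$. Indeed, for $v$ as above, $U(g)v$ depends only on the coset $\theta(g)K$ of the open subgroup $K=\bigcap_i\theta(g_i)\Gmb\theta(g_i)^{-1}$. Hence the strong limit $\lim_{\theta(g)\to s}U(g)$ exists for every $s\in\Gb$. These limits are isometries that depend multiplicatively on $s$, and the orbit map of each $v$ is locally constant. They therefore form a strongly continuous unitary representation of $\Gb$, whose composition with $\theta$ is $U$.

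Conversely, by density, composing strongly continuous unitary representations of $\Gb$ with $\theta$ leaves the closed invariant subspaces and the intertwiners unchanged, and the $\Gamma$-fixed vectors are exactly the $\Gmb$-fixed ones. We may thus identify the unitary representations of $G$ generated by their $\Gamma$-fixed vectors with the strongly continuous unitary representations of $\Gb$ generated by their $\Gmb$-fixed vectors. In all categories of representations, the morphisms are the bounded intertwiners.

\section{Quasi-symmetry and positive definite functions}\label{sec:main}

We denote by $\sigma_A(a)$ the spectrum of $a$ in an algebra $A$, with a unit adjoined if $A$ has none.

\begin{definition}[\cite{Pal}]
The group algebra $L^1(\Gb)$ is \emph{quasi-symmetric} if $\sigma_{L^1(\Gb)}(f^*f)\subseteq[0,\infty)$ for every $f\in C_c(\Gb)$.
\end{definition}

\begin{theorem}[Palma]\label{thm:main}
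Let $(G,\Gamma)$ be a Hecke pair such that $L^1(\Gb)$ is quasi-symmetric. Then the canonical map is an isomorphism
\[
 C^*(L^1(G,\Gamma))\cong pC^*(\Gb)p .
\]
Moreover, $U\mapsto\pi_U$ is an equivalence from the category of unitary representations of $G$ generated by their $\Gamma$-fixed vectors to the category of $^*$-representations of $L^1(G,\Gamma)$.
\end{theorem}

Both assertions rest on the following lemma.

\begin{lemma}\label{lem:main}
Suppose that $L^1(\Gb)$ is quasi-symmetric. Let $\pi$ be a $^*$-representation of $B$ and $\xi$ a vector in its space. There is a strongly continuous unitary representation $U$ of $\Gb$, with a $\Gmb$-fixed cyclic vector $\eta$, such that
\begin{equation}\label{eq:key}
 \|\pi(b)\xi\|=\|U(b)\eta\|\qquad\text{for all } b\in B .
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi(s):=\langle\pi(psp)\xi,\xi\rangle$ is $\Gmb$-biinvariant, hence continuous. A finite sum $f=\sum_ic_i\,s_ip$ lies in $C_c(\Gb)$, satisfies $f^*f\in B$, and gives
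\[
 \sum_{i,j}c_i\overline{c_j}\,\varphi(s_j^{-1}s_i)=\langle\pi(f^*f)\xi,\xi\rangle .
\]
For $t>0$ the inverse $(t+f^*f)^{-1}$ exists by quasi-symmetry. It commutes with $p$, so $p(t+f^*f)^{-1}p$ is an inverse of $tp+f^*f$ in $B$. Thus the self-adjoint operator $\pi(f^*f)$ has no negative spectrum, and $\varphi$ is positive definite.

Write $\varphi(s)=\langle U(s)\eta,\eta\rangle$ with $\eta$ cyclic. For $s\in\Gmb$ we have $\langle U(s)\eta,\eta\rangle=\varphi(e)=\|\eta\|^2$, so $U(s)\eta=\eta$. By \eqref{eq:exp},
\[
 \langle\pi(b)\xi,\xi\rangle=\sum_{s\Gmb}b(s)\varphi(s)=\int_{\Gb}b\,\varphi\,d\mu=\langle U(b)\eta,\eta\rangle
\]
for all $b\in B$. Replacing $b$ by $b^*b$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Taking $b=p$ in \eqref{eq:key} gives $\|\eta\|=\|\xi\|$. Hence
\[
 \|\pi(b)\xi\|=\|U(b)\eta\|\le\|b\|_{C^*(\Gb)}\|\xi\| .
\]
This is \eqref{eq:goal}, and the isomorphism is proved.

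We turn to the functor $U\mapsto\pi_U$, which acts on intertwiners by restriction to the fixed vectors. It is \emph{faithful} because these vectors generate.

It is \emph{essentially surjective}. As it preserves direct sums, it suffices to consider $\pi$ with a cyclic vector $\xi$. Take $U$ and $\eta$ from Lemma \ref{lem:main}; then $U$ is generated by the fixed vector $\eta$. The vectors $U(p)U(s)\eta=U(psp)\eta$ span a dense subspace of the range of $U(p)$, so $\eta$ is cyclic for $\pi_U$. By \eqref{eq:key}, the map $\pi(b)\xi\mapsto U(b)\eta$ extends to a unitary equivalence of $\pi$ with $\pi_U$.

Finally, it is \emph{full}. For finitely many $s_i\in\Gb$ and $\Gmb$-fixed vectors $\xi_i$ of any $U$, we have
\begin{equation}\label{eq:gram}
 \Big\|\sum_iU(s_i)\xi_i\Big\|^2=\sum_{i,j}\langle\pi_U(ps_j^{-1}s_ip)\xi_i,\xi_j\rangle .
\end{equation}
Let $T$ intertwine $\pi_U$ with $\pi_V$, and scale it so that $\|T\|\le1$. Then $S:=(1-T^*T)^{1/2}$ commutes with $\pi_U(B)$. Since $T^*T+S^2=1$, formula \eqref{eq:gram} gives
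\[
 \Big\|\sum_iV(s_i)T\xi_i\Big\|^2+\Big\|\sum_iU(s_i)S\xi_i\Big\|^2=\Big\|\sum_iU(s_i)\xi_i\Big\|^2 .
\]
So $\sum_iU(s_i)\xi_i\mapsto\sum_iV(s_i)T\xi_i$ is a well-defined contraction on a dense subspace. Its closure intertwines $U$ with $V$ and restricts to $T$.
\end{proof}

A Hermitian group has a symmetric group algebra by the Shirali--Ford theorem. As in \cite{Pal}, the earlier result of Kaliszewski, Landstad and Quigg is therefore a special case.

\begin{corollary}[{\cite[Theorem 5.14]{KLQ}}]
The isomorphism $C^*(L^1(G,\Gamma))\cong pC^*(\Gb)p$ holds for every Hecke pair with Hermitian Schlichting completion.
\end{corollary}

\section{Further remarks on the reduced completion}\label{sec:further}

Let $\lambda$ be the left regular representation of $\Gb$. The reduced Hecke $C^*$-algebra $C^*_r(G,\Gamma)\cong pC^*_r(\Gb)p$ is the completion of $B$ in the norm $\|\lambda(\cdot)\|$.

\begin{theorem}\label{thm:red}
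Let $(G,\Gamma)$ be a Hecke pair such that $\sigma_B(h)\subseteq\mathbb R$ for every self-adjoint $h\in\Hk(G,\Gamma)$. Then the canonical maps are isomorphisms
\[
 C^*(L^1(G,\Gamma))\cong pC^*(\Gb)p\cong C^*_r(G,\Gamma).
\]
\end{theorem}

Quasi-symmetry implies this hypothesis. Indeed, for real $x$ and $y\ne0$, the compression in the proof of Lemma \ref{lem:main} inverts $y^2p+(h-xp)^2$ in $B$, and hence also its commuting factors $h-(x\pm iy)p$.

The next lemma is a Hecke algebra form of the spectral radius theorem of Samei and Wiersma \cite{SW}. In place of interpolation, its proof uses the subharmonicity argument familiar from Hartogs' lemma in several complex variables. We need the inequality
\begin{equation}\label{eq:poisson}
 \log\|E(w)\|\le\int_{|z|=1}\log^+\|E(z)\|\,d\omega_w(z),\qquad|w|<1,
\end{equation}
where $E$ is a Banach space valued function holomorphic near the closed unit disc and $\omega_w$ is the Poisson probability measure of $w$. It follows from the scalar Poisson--Jensen inequality by composing $E$ with a norming functional for $E(w)$.

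\begin{lemma}\label{lem:rad}
If $h\in\Hk(G,\Gamma)$ is self-adjoint and $\sigma_B(h)\subseteq\mathbb R$, then the spectral radius $R_B(h)$ is at most $\|\lambda(h)\|$.
\end{lemma}

\begin{proof}
By scaling, it suffices to assume $\|\lambda(h)\|<1$ and to invert $p-wh$ in $B$ for real $w$ with $0<|w|<1$. With $h^0:=p$, the $L^2(\Gb)$-valued function
\[
 F(z):=(1-z\lambda(h))^{-1}p=\sum_{n\ge0}z^nh^n
\]
is holomorphic near the closed unit disc. Its values are biinvariant, and $\|F(z)\|_2\le C$ on the disc for some constant $C$. Elements of $B$ are summable functions on $\Gb/\Gmb$, so $B\subseteq L^2(\Gb)$. If $|z|=1$ and $z\ne\pm1$, then $p-zh$ has an inverse $u\in B$ by hypothesis. Since $(1-z\lambda(h))u=p$, we have $u=F(z)$. Thus $\|F(z)\|_1<\infty$ for these $z$.

The set $W:=\Gmb\cup\operatorname{supp}h$ is biinvariant and consists of finitely many left cosets, say $M$. Therefore $\mu(W^m)\le M^m$. Put $W^0:=\Gmb$, and for $m\ge1$ let $F_m(z)$ be the restriction of $F(z)$ to $W^m\setminus W^{m-1}$. As $h^n$ is supported in $W^n$, the function $z^{-m}F_m(z)$ is holomorphic, with values in a finite-dimensional subspace of $L^1(\Gb)$. By \eqref{eq:poisson},
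\[
 \frac1m\log\|F_m(w)\|_1\le\log|w|+\int_{|z|=1}\frac1m\log^+\|F_m(z)\|_1\,d\omega_w(z).
\]
The integrands are uniformly bounded, since $\|F_m(z)\|_1\le CM^{m/2}$ by the Cauchy--Schwarz inequality. They tend to $0$ for $z\ne\pm1$, since $\|F_m(z)\|_1\le\|F(z)\|_1<\infty$. Dominated convergence gives
\[
 \limsup_{m\to\infty}\|F_m(w)\|_1^{1/m}\le|w|<1 .
\]
Since $F(w)$ is supported in $\bigcup_mW^m$, it is integrable and so lies in $B$. It is a right inverse of $p-wh$. Being self-adjoint, $p-wh$ is then invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
For a $^*$-representation $\pi$ of $B$ and $b\in\Hk(G,\Gamma)$, Lemma \ref{lem:rad} gives
\[
 \|\pi(b)\|^2\le R_B(b^*b)\le\|\lambda(b)\|^2 .
\]
Hence $\|b\|_{C^*(B)}\le\|\lambda(b)\|\le\|b\|_{C^*(\Gb)}\le\|b\|_{C^*(B)}$. The three norms thus agree on $\Hk(G,\Gamma)$, which is dense in each of the three completions.
\end{proof}

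\end{document}
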